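\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of path-by-path well-posedness]{A short proof of path-by-path well-posedness for nonlinear diffusion equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fehrman and Gess that stochastic porous media and fast diffusion equations with linear multiplicative noise are well-posed path by path and generate a random dynamical system. Uniqueness is reduced to a linear Kato inequality, which we prove by testing with the solution of an obstacle problem. The argument also covers initial data that change sign.
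\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\mathrm{d}u=\Delta\left(\abs{u}^{m-1}u\right)\mathrm{d}t+\sum_{k=1}^n f_k(x)u\circ\mathrm{d}z^k_t & \textrm{in}\;\;U\times(0,\infty),\\
u=u_0 & \textrm{on}\;\;U\times\{0\},\\
u=0 & \textrm{on}\;\;\partial U\times(0,\infty).
\end{array}\right.
\end{equation}
Here $U\subset\R^d$ is a smooth bounded domain of any dimension, $m\in(0,\infty)$, $u_0\in L^2(U)$, and $f_1,\ldots,f_n\in C^2_b(U)$. The signal $z:[0,\infty)\to\R^n$ is only assumed to be continuous.

To obtain a random dynamical system from \eqref{eq}, in the sense of Arnold \cite{Arnold}, it is natural to solve the equation separately for each path $z$. For $m>1$ and bounded data this was done by Barbu and R\"ockner \cite{BR} and by Gess \cite{Gess}, who also extended the flow to $L^1(U)$. For $m<1$ solutions were obtained in \cite{Gess}, but their uniqueness was left open. Fehrman and Gess \cite{FG} settled the problem for all $m>0$ and all nonnegative $u_0\in L^2(U)$. They introduced pathwise kinetic solutions, based on the kinetic formulation of Chen and Perthame \cite{CP}, and proved uniqueness through a long analysis of commutators.

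Our purpose is to give a short and self-contained proof of their results, for the same class of solutions (see Definition~\ref{def_kinetic} below). The statements involve the solution $\varphi$ of
\begin{equation}\label{torsion}
\Delta\varphi=-1\;\;\textrm{in}\;\;U,\qquad \varphi=0\;\;\textrm{on}\;\;\partial U.
\end{equation}

\begin{thm*}[Theorem~\ref{thm_unique} and Corollary~\ref{cor_unique} below]
For every $T>0$ there is a constant $C=C(U,f,T,z)$ such that any two pathwise kinetic solutions $u^1,u^2$ of \eqref{eq}, with data $u^1_0,u^2_0\in L^2(U)$, satisfy
\[
\norm{(u^1-u^2)\varphi}_{L^\infty([0,T];L^1(U))}\le C\norm{(u^1_0-u^2_0)\varphi}_{L^1(U)}.
\]
Moreover, $u^1_0\le u^2_0$ implies $u^1\le u^2$.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm_exist} below]
Every $u_0\in L^2(U)$ is the initial datum of a pathwise kinetic solution $u$, which is nonnegative if $u_0$ is. For every $T>0$ there is a constant $C=C(m,U,f,T,z)$ such that
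\[
\norm{u}^2_{L^\infty([0,T];L^2(U))}+\big\|u^{[\frac{m+1}{2}]}\big\|^2_{L^2([0,T];H^1_0(U))}\le C\norm{u_0}^2_{L^2(U)}.
\]
\end{thm*}

\begin{thm*}[Theorem~\ref{thm_rds} below]
If $z$ is a fractional Brownian motion with any Hurst parameter $H\in(0,1)$, these solutions generate a random dynamical system on $L^2(U)$ which leaves $L^2_+(U)$ invariant.
\end{thm*}

\begin{remark*}
In \cite{FG} the first and third theorems are restricted to nonnegative data. The proof there uses a local $L^2$-bound for $\nabla u^{m/2}$, which can fail when $u$ changes sign. We do not need this bound.
\end{remark*}

\subsection*{Aspects of the proof and the role of the obstacle problem}
The weight
\begin{equation}\label{weight}
v_{s,t}(x):=\exp\Big(-\sum_{k=1}^nf_k(x)(z^k_t-z^k_s)\Big)
\end{equation}
turns \eqref{eq} into $\partial_t(v_{s,t}u)=v_{s,t}\Delta u^{[m]}$. After subtracting two solutions and moving the weight inside the Laplacian, we are left with a relation
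\begin{equation}\label{linear}
\partial_tw=\Delta F+g,\qquad wF\ge0,
\end{equation}
where $w$ and $F$ are weighted versions of $u^1-u^2$ and $(u^1)^{[m]}-(u^2)^{[m]}$, and $g$ collects the lower order terms. We want to test \eqref{linear} with $\one_{\{w>0\}}$. Approximating this indicator by a function of $w$ suits the time derivative but not the Laplacian. Approximating it by a function of $F$ has the opposite defect.

We use instead the maximizer $\theta$ in
\begin{equation}\label{E}
E_\lambda(w):=\max_{\theta\in\mathcal K}\int_U\Big(w\theta-\frac\lambda2\abs{\nabla\theta}^2\Big),\qquad
\mathcal K:=\{\theta\in H^1_0(U):0\le\theta\le1\}.
\end{equation}
It suits the time derivative because it is the derivative of the convex functional $E_\lambda$, which converges to $\int_Uw^+$ as $\lambda\to0$. It also suits the Laplacian. Informally, $\theta$ solves the obstacle problem $-\lambda\Delta\theta=w\one_{\{0<\theta<1\}}$, and so
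\[
\frac{\mathrm d}{\mathrm dt}E_\lambda(w)=\int_UF\Delta\theta+\int_Ug\theta=-\frac1\lambda\int_{\{0<\theta<1\}}wF+\int_Ug\theta\le\int_Ug\theta.
\]
Lemma~\ref{lem_obstacle} and Proposition~\ref{prop_kato} make this rigorous without any regularity theory for the obstacle problem. Neither the noise nor the nonlinearity appears in them. They replace the regularization in space and velocity, the partitions of vanishing mesh, the five families of error terms, and the logarithmic estimate in the uniqueness proof of \cite{FG}.

The remaining ingredients are known. The transformation by \eqref{weight} is used in \cite{BR,Gess}. The use of a superharmonic weight on short time intervals is due to Gess \cite{Gess}, and the choice \eqref{torsion} is that of \cite{FG}. Lemma~\ref{lem_gradient} is a local form of \cite[Proposition~3.5, Lemma~A.1]{FG}, and we prove it by the same idea. Our existence proof follows the compactness strategy of \cite{Gess,FG}. It is kept short by starting from classical solutions, so that no fractional regularity is required.

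As for \eqref{linear}, extracting uniqueness from the sign of $wF$ through an energy of $H^{-1}$ type is classical, see Brezis and Crandall \cite{BC}, and $E_\lambda$ can be viewed as the Moreau--Yosida regularization of $\int_Uw^+$ in $H^{-1}(U)$. Lemma~\ref{lem_obstacle}(iii) is a form of the Lewy--Stampacchia inequality \cite{LS}; see Gigli and Mosconi \cite{GM} for a general treatment based on truncated competitors. The source $g$ is handled by a directional derivative of the norm, as in B\'enilan's theory of integral solutions \cite{Benilan}. The usual routes to $L^1$-estimates for weak solutions are duality, as in V\'azquez \cite[Chapter~6]{Vazquez}, and doubling of variables, as in Otto \cite{Otto} and Carrillo \cite{Carrillo}. Duality was applied in \cite{Gess} to bounded solutions of \eqref{eq} with $m>1$. We are not aware of an earlier use of \eqref{E} for this purpose.

\subsection*{Notation}
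We write $u^{[m]}=\abs{u}^{m-1}u$, $u^\pm=\max(\pm u,0)$, and $Q_T=U\times(0,T)$. The cone of nonnegative functions in $L^2(U)$ is $L^2_+(U)$. The operators $\nabla$ and $\Delta$ act on $x$, and $J_\ve$ is a standard mollifier on $\R^d$. We fix a smooth $\kappa:\R\to[0,1]$ which equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Lebesgue measure is usually omitted from integrals, and constants may change from line to line.

\section{Pathwise kinetic solutions and weak solutions}

In this section we recall the solution concept of \cite{FG} and extract from it the information needed for uniqueness. We begin with the weights.

The function $\varphi$ is smooth on $\overline U$ and, by Hopf's lemma, comparable to the distance to $\partial U$. For $0\le s\le t\le T$, the functions $v_{s,t}$ and $1/v_{s,t}$ are bounded in $C^2_b(U)$, and
\[
v_{0,t}=v_{0,s}v_{s,t},\qquad\norm{v_{s,t}-1}_{C^2_b(U)}\le C\abs{z_t-z_s}.
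\]
Since $\Delta\varphi=-1$, there is therefore a $\tau\in(0,T]$ such that
\begin{equation}\label{superharmonic}
\Delta(\varphi v_{s,t})\le0\quad\textrm{and}\quad\Delta\big((1+\varphi)v_{s,t}^2\big)\le0\qquad\textrm{if}\;\;0\le s\le t\le T\;\;\textrm{and}\;\;t-s\le\tau.
\end{equation}
These bounds and $\tau$ depend only on $U$, $T$, a bound for the $f_k$ in $C^2_b(U)$, and a modulus of continuity of $z$ on $[0,T]$.

The kinetic function of $u$ is $\chi(x,\xi,t):=\one_{\{0<\xi<u(x,t)\}}-\one_{\{u(x,t)<\xi<0\}}$, so that $\int_\R\chi S\dd\xi=\int_0^uS\dd\xi$. For $\rho_0\in C^\infty_c(U\times\R)$, the transported test function is
\begin{equation}\label{transported}
\rho_{s,r}(x,\xi):=v_{s,r}(x)\,\rho_0\big(x,v_{s,r}(x)\xi\big).
\end{equation}

\begin{definition}[{\cite[Definition~2.4]{FG}}]\label{def_kinetic}
A function $u\in L^\infty_{\mathrm{loc}}([0,\infty);L^2(U))$ is a \emph{pathwise kinetic solution} with datum $u_0\in L^2(U)$ if the following conditions hold.

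(i) For all $T>0$ we have $u^{[\frac{m+1}2]}\in L^2([0,T];H^1_0(U))$. We then define the measure
\[
q:=\frac{4m}{(m+1)^2}\,\delta_0(\xi-u(x,t))\,\big|\nabla u^{[\frac{m+1}2]}\big|^2.
\]

(ii) There are a null set $\mathcal N\subset(0,\infty)$ and a nonnegative measure $p$ on $U\times\R\times(0,\infty)$, with finite mass on bounded time intervals, such that
\begin{equation}\label{kinetic}
\int_U\int_\R\chi\rho_{s,r}\bigg|_{r=s}^{t}=\int_s^t\int_U\int_\R m\abs{\xi}^{m-1}\chi\Delta\rho_{s,r}-\int_s^t\int_U\int_\R\partial_\xi\rho_{s,r}\dd(p+q)
\end{equation}
for all $s<t$ in $[0,\infty)\setminus\mathcal N$ and all $\rho_0\in C^\infty_c(U\times\R)$. At time zero, $\chi$ is the kinetic function of $u_0$.
\end{definition}

Condition (i) implies that $u\in L^{m+1}(Q_T)$. We will prove uniqueness in the following class, whose definition involves no defect measures.

\begin{definition}\label{def_weak}
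A weakly continuous $u:[0,\infty)\to L^2(U)$ is a \emph{weak solution} with datum $u(0)$ if it satisfies condition (i) above, if $\nabla u^{[m]}\in L^1(V\times(0,T))$ for all $V\Subset U$ and $T>0$, and if
\begin{equation}\label{weak}
\int_Uu(t)v_{s,t}\psi=\int_Uu(s)\psi+\int_s^t\int_Uu^{[m]}\Delta(v_{s,r}\psi)
\end{equation}
for all $0\le s\le t$ and $\psi\in C^2_c(U)$.
\end{definition}

To pass from the first definition to the second we only need $s=0$ and products $\rho_0=\psi(x)S(\xi)$, with $\psi\in C^\infty_c(U)$ and $S\in C^\infty_c(\R)$. Writing $v=v_{0,r}$ and $\eta=v\xi$, we have $\rho_{0,r}=\psi vS(\eta)$. Since $\nabla\eta=\eta\nabla v/v$ and $\Delta\eta=\eta\Delta v/v$, it follows for $r\le T$ that
\begin{equation}\label{product}
\partial_\xi\rho_{0,r}=\psi v^2S'(\eta),\qquad
\abs{\Delta\rho_{0,r}-S(\eta)\Delta(\psi v)}\le C\big(\abs{\eta S'(\eta)}+\abs{\eta^2S''(\eta)}\big),
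\end{equation}
with $C$ independent of $S$.

\begin{prop}\label{prop_weak}
After modification on a null set of times, every pathwise kinetic solution is a weak solution with the same datum.
\end{prop}

\begin{proof}
Set $u(0)=u_0$, and enlarge $\mathcal N$ so that $\norm{u(t)}_{L^2(U)}$ is bounded on bounded subsets of $[0,\infty)\setminus\mathcal N$. Take $S(\eta)=\kappa(\eta/R)$ and let $R\to\infty$. Then $S'\to0$ uniformly, so the last term of \eqref{kinetic} disappears. The functions $S-1$, $\eta S'$, and $\eta^2S''$ tend to zero pointwise and boundedly, while $\chi$ and $\abs\xi^{m-1}\chi$ are integrable. By \eqref{product} and dominated convergence, \eqref{weak} holds for $s=0$, $t\notin\mathcal N$, and $\psi\in C^\infty_c(U)$.

The right side of this identity is continuous in $t$. Together with the $L^2$-bound, this shows that $v_{0,t}u(t)$, and hence $u(t)$, extends from $[0,\infty)\setminus\mathcal N$ to a weakly continuous function. The extension satisfies the identity for every $t$ and, by density, for every $\psi\in C^2_c(U)$. Applying it to $\psi/v_{0,s}$ at the times $t$ and $s$ and subtracting gives \eqref{weak}. The integrability of $\nabla u^{[m]}$ is proved in Lemma~\ref{lem_gradient}.
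\end{proof}

\section{Uniqueness of weak solutions}

For smooth solutions, Kato's inequality applied to $\partial_t(vu)=v\Delta u^{[m]}$ would give
\[
\partial_t\big(v(u^1-u^2)^+\big)\le v\,\Delta\big((u^1)^{[m]}-(u^2)^{[m]}\big)^+,
\]
and by \eqref{superharmonic} the integral of the right side against $\varphi$ is nonpositive for short times. The proof below follows this computation. The first inequality is justified by Proposition~\ref{prop_kato}, a statement about \eqref{linear} which is proved independently at the end of the section.

\begin{thm}\label{thm_unique}
For every $T>0$ there is a constant $C=C(U,f,T,z)$ such that any two weak solutions $u^1,u^2$, with data $u^1_0,u^2_0\in L^2(U)$, satisfy
\[
\sup_{t\in[0,T]}\int_U\big(u^1(t)-u^2(t)\big)^+\varphi\le C\int_U\big(u^1_0-u^2_0\big)^+\varphi.
\]
\end{thm}

\begin{proof}
Fix $0\le s<t\le T$ and set $D:=(u^1)^{[m]}-(u^2)^{[m]}$. This function has the same sign as $u^1-u^2$.

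\textbf{Step 1: The interior inequality.} Let $\zeta\in C^\infty_c(U)$ be nonnegative. For $r\in[s,t]$ define
\[
\gamma:=\zeta v_{s,r},\qquad w:=\gamma(u^1-u^2),\qquad F:=\gamma D,\qquad g:=-2\nabla\gamma\cdot\nabla D-D\Delta\gamma.
\]
On $U\times(s,t)$ we have $w\in L^{m+1}$, $F\in L^{(m+1)/m}$, $g\in L^1$, and $wF\ge0$. Since $\gamma\Delta D=\Delta F+g$ as distributions, \eqref{weak} with the test function $\zeta\psi$ gives equation \eqref{kato_eq} below.

The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applied to $D$, $\gamma$, and $\nabla\gamma$, this shows that $g=0$ almost everywhere on $\{w=0\}=\{D=0\}\cup\{\gamma=0\}$. In particular,
\[
\int_Ug\one_{\{w>0\}}=\int_Ug\one_{\{D>0\}}=\int_U\big(-2\nabla\gamma\cdot\nabla D^+-D^+\Delta\gamma\big)=\int_UD^+\Delta\gamma
\]
for almost every time. Proposition~\ref{prop_kato} therefore yields
\begin{equation}\label{interior}
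\int_U\big(u^1(t)-u^2(t)\big)^+\zeta v_{s,t}\le\int_U\big(u^1(s)-u^2(s)\big)^+\zeta+\int_s^t\int_UD^+\Delta(\zeta v_{s,r}).
\end{equation}

\textbf{Step 2: The boundary.} We claim that \eqref{interior} also holds for $\zeta=\varphi$. Distinguishing the cases $\abs{u^i}\ge\varphi$ and $\abs{u^i}<\varphi$, we find that
\[
\frac{\abs{u^i}^m}{\varphi}\le\frac{\abs{u^i}^{m+1}}{\varphi^2}+\varphi^{m-1}.
\]
The first term on the right is integrable on $Q_T$ by condition (i) and Hardy's inequality, which states that $\norm{y/\varphi}_{L^2(U)}\le C\norm{\nabla y}_{L^2(U)}$ for $y\in H^1_0(U)$. The second is integrable because $m>0$. Hence $D/\varphi\in L^1(Q_T)$.

Let $L(\sigma):=\sigma(1-\kappa(\sigma))$ and $\zeta_\beta:=\beta L(\varphi/\beta)\in C^\infty_c(U)$. Then $0\le\zeta_\beta\le\varphi$, and $\zeta_\beta=\varphi$ on $\{\varphi>2\beta\}$. Since $L'(\sigma)$ and $\sigma L''(\sigma)$ are bounded, $\abs{\Delta(\zeta_\beta v_{s,r})}\le C/\varphi$ uniformly in $\beta$. The claim follows by dominated convergence as $\beta\to0$.

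\textbf{Step 3: The conclusion.} If $\zeta=\varphi$ and $t-s\le\tau$, the last term of \eqref{interior} is nonpositive by \eqref{superharmonic}. Thus $\int_U(u^1-u^2)^+\varphi$ grows at most by the factor $\sup_{s\le t\le T}\norm{1/v_{s,t}}_{L^\infty(U)}$ on any interval of length at most $\tau$. Since $\lceil T/\tau\rceil$ such intervals cover $[0,T]$, the theorem follows.
\end{proof}

\begin{cor}\label{cor_unique}
Let $u^1,u^2$ be weak solutions or pathwise kinetic solutions with data $u^1_0,u^2_0\in L^2(U)$. With the constant of Theorem~\ref{thm_unique},
\[
\norm{(u^1-u^2)\varphi}_{L^\infty([0,T];L^1(U))}\le C\norm{(u^1_0-u^2_0)\varphi}_{L^1(U)}.
\]
In both classes solutions are unique, ordered data give ordered solutions, and nonnegative data give nonnegative solutions.
\end{cor}

\begin{proof}
By Proposition~\ref{prop_weak} we may apply Theorem~\ref{thm_unique} to $(u^1,u^2)$ and to $(u^2,u^1)$. It remains to note that $\varphi>0$ in $U$ and that zero is a solution.
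\end{proof}

We now prove the linear inequality used in Step~1, starting with the properties of the functional \eqref{E}.

\begin{lem}\label{lem_obstacle}
Let $\lambda>0$ and $w\in L^1(U)$. The maximum in \eqref{E} is attained at some $\theta\in\mathcal K$, and the following hold.
\begin{enumerate}
\item[(i)] $0\le E_\lambda(w)\le\int_Uw^+$, and $E_\lambda(w)\to\int_Uw^+$ as $\lambda\to0$.
\item[(ii)] $\int_Uy\theta\le E_\lambda(w+y)-E_\lambda(w)\le\norm{y}_{L^1(U)}$ for all $y\in L^1(U)$. In particular, $E_\lambda$ is $1$-Lipschitz on $L^1(U)$.
\item[(iii)] $\lambda\int_U\theta\Delta F\le\int_U(wF)^-$ for all $F\in C^\infty_c(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
A maximizing sequence is bounded in $H^1_0(U)$, so a subsequence converges weakly and almost everywhere. Its limit is a maximizer, by dominated convergence and lower semicontinuity. Part (i) holds because $0\in\mathcal K$ and $\one_{\{w>0\}}$ is an almost everywhere limit of elements of $\mathcal K$. For (ii), use the maximizer for each of $w$ and $w+y$ as a competitor for the other.

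For (iii), let $\sigma>0$ and consider the competitor $\theta_\sigma:=\min\big(1,(\theta+\sigma F)^+\big)\in\mathcal K$. At almost every point $\theta_\sigma$ lies between $\theta$ and $\theta+\sigma F$, so $w(\theta-\theta_\sigma)\le\sigma(wF)^-$. Also $\abs{\nabla\theta_\sigma}\le\abs{\nabla(\theta+\sigma F)}$. By the maximality of $\theta$,
\[
\frac\lambda2\int_U\big(\abs{\nabla\theta}^2-\abs{\nabla(\theta+\sigma F)}^2\big)
\le\frac\lambda2\int_U\big(\abs{\nabla\theta}^2-\abs{\nabla\theta_\sigma}^2\big)
\le\int_Uw(\theta-\theta_\sigma)\le\sigma\int_U(wF)^-.
\]
The left side is $\lambda\sigma\int_U\theta\Delta F+O(\sigma^2)$. Divide by $\sigma$ and let $\sigma\to0$.
\end{proof}

\begin{prop}\label{prop_kato}
Let $\ell,\ell'\in(1,\infty)$ be conjugate exponents. Let $w\in L^\ell$, $F\in L^{\ell'}$, and $g\in L^1$ be functions on $U\times[s,t]$ which vanish for $x$ outside a compact subset of $U$. Suppose that, for every $r\in[s,t]$, we have $w(r)\in L^1(U)$ and
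\begin{equation}\label{kato_eq}
\int_Uw(r)\psi=\int_Uw(s)\psi+\int_s^r\int_U(F\Delta\psi+g\psi)\qquad\textrm{for all}\;\;\psi\in C^\infty_c(U).
\end{equation}
If $wF\ge0$ almost everywhere, and $g=0$ almost everywhere on $\{w=0\}$, then
\[
\int_Uw(t)^+\le\int_Uw(s)^++\int_s^t\int_Ug\one_{\{w>0\}}.
\]
\end{prop}

\begin{proof}
Fix $\lambda,h>0$. A subscript $\ve$ denotes convolution in space with $J_\ve$, where $\ve$ is so small that the supports stay inside $U$. By \eqref{kato_eq}, the map $w_\ve:[s,t]\to L^1(U)$ is a primitive of the Bochner integrable function $\Delta F_\ve+g_\ve$. Since $E_\lambda$ is Lipschitz, $e(r):=E_\lambda(w_\ve(r))$ is absolutely continuous.

At almost every $r\in(s,t)$, the function $e$ is differentiable and $w_\ve$ has derivative $\Delta F_\ve+g_\ve$. Fix such an $r$ and a maximizer $\theta$ for $w_\ve(r)$. By Lemma~\ref{lem_obstacle}(ii), the function $r'\mapsto e(r')-\int_Uw_\ve(r')\theta$ is minimal at $r'=r$, so its derivative vanishes there. Using part (iii) of the lemma, and part (ii) with $y=hg_\ve(r)$, we obtain
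\[
e'(r)=\int_U\theta\Delta F_\ve+\int_U\theta g_\ve\le\frac1\lambda\int_U(w_\ve F_\ve)^-+\frac{E_\lambda(w_\ve+hg_\ve)-E_\lambda(w_\ve)}h.
\]
The right side no longer contains $\theta$. We integrate over $(s,t)$ and let $\ve\to0$. By H\"older's inequality, $w_\ve F_\ve\to wF\ge0$ in $L^1(U\times(s,t))$, so the first term disappears. As $E_\lambda$ is Lipschitz,
\[
E_\lambda(w(t))-E_\lambda(w(s))\le\int_s^t\frac{E_\lambda(w+hg)-E_\lambda(w)}h.
\]
Next let $\lambda\to0$. Lemma~\ref{lem_obstacle}(i) and dominated convergence give
\[
\int_Uw(t)^+-\int_Uw(s)^+\le\int_s^t\int_U\frac{(w+hg)^+-w^+}h.
\]
The last integrand is bounded by $\abs g$. As $h\to0$ it converges to $g\one_{\{w>0\}}+g^+\one_{\{w=0\}}$, which equals $g\one_{\{w>0\}}$ almost everywhere.
\end{proof}

\section{Uniform estimates and existence}

In this section we construct pathwise kinetic solutions as limits of classical solutions, and then obtain the random dynamical system. Let $a(\xi):=m\abs\xi^{m-1}$ and, for $j\ge1$,
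\[
a_j(\xi):=(1-\kappa(2j\xi))a(\xi)+\kappa(2j\xi),\qquad\Phi_j(\xi):=\int_0^\xi a_j,\qquad\Psi_j(\xi):=\int_0^\xi\sqrt{a_j}.
\]
The function $a_j$ is smooth and positive, satisfies $a_j\ge\min(a,1)$, and equals $a$ for $\abs\xi\ge1/j$. Both $a_j-a$ and $\sqrt{a_j}-\sqrt a$ tend to zero in $L^1(\R)$. Hence, uniformly on $\R$,
\begin{equation}\label{uniform}
\Phi_j(\xi)\to\xi^{[m]}\quad\textrm{and}\quad\Psi_j(\xi)\to\Psi(\xi):=\frac{2\sqrt m}{m+1}\,\xi^{[\frac{m+1}2]}.
\end{equation}

We also smooth the data. Mollifying a $W^{2,\infty}(\R^d)$-extension of $f_k$ gives functions $f^j_k$ which are bounded in $C^2_b(U)$ and converge to $f_k$ uniformly on $U$ and in $C^2_{\mathrm{loc}}(U)$. Let $z^j$ be the convolution of $t\mapsto z_{\max(t,0)}$ with a smooth probability density supported in $(0,1/j)$. This does not increase the modulus of continuity on $[0,T]$. The corresponding weights $v^j_{s,t}$ therefore satisfy \eqref{superharmonic}, and the bounds preceding it, uniformly in $j$. Finally, choose $u^j_0\in C^\infty_c(U)$ converging to $u_0$ in $L^2(U)$ with $\|u^j_0\|_{L^2(U)}\le\norm{u_0}_{L^2(U)}$.

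We use the following case of the classical theory \cite[Chapter~V, Theorem~6.1]{LSU}. If $\Phi$ is smooth with $\Phi'>0$, and $c$ is smooth on $\overline{Q_T}$, then $\partial_tu=\Delta\Phi(u)+cu$, with zero boundary values and a datum in $C^\infty_c(U)$, has a unique solution in $C^{2,1}(\overline{Q_T})$. No global bounds on $\Phi'$ are required, since the maximum principle bounds $u$ a priori. Let $u^j$ be the solution with $\Phi=\Phi_j$, coefficient $c^j:=\sum_kf^j_k\dot z^{j,k}$, and datum $u^j_0$. For every $s\ge0$ it satisfies
\begin{equation}\label{approx}
\partial_t(v^j_{s,t}u^j)=v^j_{s,t}\Delta\Phi_j(u^j).
\end{equation}

\begin{prop}\label{prop_energy}
Let $T>0$. If $0\le s\le t\le T$ and $t-s\le\tau$, then
\begin{equation}\label{energy_local}
\int_U(1+\varphi)\big|v^j_{s,t}u^j(t)\big|^2+2\int_s^t\int_U(1+\varphi)\big|v^j_{s,r}\nabla\Psi_j(u^j)\big|^2\le\int_U(1+\varphi)\big|u^j(s)\big|^2.
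\end{equation}
Consequently, for a constant $C=C(U,f,T,z)$,
\begin{equation}\label{energy}
\sup_{t\le T}\big\|u^j(t)\big\|^2_{L^2(U)}+\int_{Q_T}\big|\nabla\Psi_j(u^j)\big|^2\le C\norm{u_0}^2_{L^2(U)},
\end{equation}
and the sequence $\Phi_j(u^j)$ is bounded in $L^{(m+1)/m}(Q_T)$.
\end{prop}

\begin{proof}
Put $W:=(1+\varphi)(v^j_{s,t})^2$ and $G_j(\xi):=\int_0^\xi\eta\,a_j(\eta)\dd\eta\ge0$. Both $u^j$ and $G_j(u^j)$ vanish on $\partial U$. Thus \eqref{approx} and two integrations by parts give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_UW\abs{u^j}^2=\int_UWu^j\Delta\Phi_j(u^j)=-\int_UW\abs{\nabla\Psi_j(u^j)}^2+\int_UG_j(u^j)\Delta W.
\]
The last term is nonpositive by \eqref{superharmonic}. This proves \eqref{energy_local}, and iteration gives \eqref{energy}. By Poincar\'e's inequality $\Psi_j(u^j)$ is bounded in $L^2(Q_T)$. In view of \eqref{uniform}, this bounds $u^j$ in $L^{m+1}(Q_T)$ and hence $\Phi_j(u^j)$ in $L^{(m+1)/m}(Q_T)$.
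\end{proof}

Compactness follows from an argument of Aubin--Lions type.

\begin{prop}\label{prop_compact}
For every $T>0$, the sequence $u^j$ is relatively compact in $L^1(Q_T)$.
\end{prop}

\begin{proof}
It suffices to treat $w^j:=v^j_{0,t}u^j$, which we extend by zero outside $U$. For $N>1$ let $h_N(\xi):=\int_0^\xi\one_{\{1/N<\abs\eta<N\}}\dd\eta$. Then
\[
\abs{u^j-h_N(u^j)}\le\frac{1+\abs{u^j}^2}N\quad\textrm{and}\quad\abs{\nabla h_N(u^j)}\le C_N\abs{\nabla\Psi_j(u^j)},
\]
the latter because $a_j\ge\min(a,1)$. By \eqref{energy}, the functions $v^j_{0,t}h_N(u^j)$ are bounded in $L^2([0,T];H^1_0(U))$ for fixed $N$, and lie within $C/N$ of $w^j$ in $L^1(Q_T)$. Therefore
\[
\sup_j\norm{w^j-J_\ve*w^j}_{L^1(Q_T)}\le C/N+C_N\ve,
\]
and the left side tends to zero with $\ve$.

Let $B\Subset U$ be a ball, and fix $\ve$ smaller than its distance to $\partial U$. For $x\in B$, \eqref{approx} gives
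\[
\partial_t(J_\ve*w^j)(x,t)=\int_U\Phi_j(u^j)\,\Delta\big(v^j_{0,t}J_\ve(x-\cdot)\big).
\]
By Proposition~\ref{prop_energy}, the sequence $J_\ve*w^j$ is bounded in $W^{1,1}(B\times(0,T))$, and so is relatively compact in $L^1(B\times(0,T))$. The uniform approximation above transfers this property to $w^j$. Since $B$ is arbitrary and $w^j$ is bounded in $L^2(Q_T)$, the proposition follows.
\end{proof}

\begin{thm}\label{thm_exist}
For every $u_0\in L^2(U)$ there is a pathwise kinetic solution $u$ with datum $u_0$. It is nonnegative if $u_0$ is. For every $T>0$ there is a constant $C=C(m,U,f,T,z)$ such that
\[
\norm{u}^2_{L^\infty([0,T];L^2(U))}+\big\|u^{[\frac{m+1}{2}]}\big\|^2_{L^2([0,T];H^1_0(U))}+(p+q)\big(U\times\R\times(0,T)\big)\le C\norm{u_0}^2_{L^2(U)}.
\]
\end{thm}

\begin{proof}
\textbf{Step 1: The limit.} By Proposition~\ref{prop_compact}, along a subsequence $u^j\to u$ almost everywhere and in $L^1(Q_T)$ for all $T$. Setting $u(0)=u_0$, we may also assume that $u^j(t)\to u(t)$ in $L^1(U)$ for all $t$ outside a null set $\mathcal N\subset(0,\infty)$. By \eqref{uniform} and \eqref{energy}, $\Psi_j(u^j)$ converges weakly to $\Psi(u)$ in $L^2([0,T];H^1_0(U))$. This gives condition (i), with $q=\delta_0(\xi-u)\abs{\nabla\Psi(u)}^2$.

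Along a further subsequence, the measures $q^j:=\delta_0(\xi-u^j)\abs{\nabla\Psi_j(u^j)}^2$ converge vaguely on $U\times\R\times[0,\infty)$ to a measure $\mu$. If $\phi$ is continuous and compactly supported in this set, then $\phi(x,u^j,t)\nabla\Psi_j(u^j)$ converges weakly in $L^2$ to $\phi(x,u,t)\nabla\Psi(u)$. Hence $\int\phi^2\dd q\le\int\phi^2\dd\mu$, so that $p:=\mu-q$ is nonnegative. The asserted estimate follows from \eqref{energy} by lower semicontinuity.

\textbf{Step 2: The initial time.} We show that $\mu$ has no mass at $t=0$. For $\psi\in C^\infty_c(U)$ and $t\le1$, equation \eqref{approx} and the bound on $\Phi_j(u^j)$ give
\[
\Big|\int_U\big(v^j_{0,t}u^j(t)-u^j_0\big)\psi\Big|\le Ct^{1/(m+1)}
\]
uniformly in $j$. Thus $v_{0,t}u(t)$ converges weakly in $L^2(U)$ to $u_0$ as $t\to0$ outside $\mathcal N$. Passing to the limit in \eqref{energy_local} with $s=0$, we find $c>0$ such that, for small positive $t\notin\mathcal N$,
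\[
c\,\mu\big(U\times\R\times[0,t)\big)\le\int_U(1+\varphi)\abs{u_0}^2-\int_U(1+\varphi)\abs{v_{0,t}u(t)}^2.
\]
By weak lower semicontinuity, the upper limit of the right side as $t\to0$ is at most zero, as required. We add to $\mathcal N$ the at most countably many positive times at which $\mu$ has mass.

\textbf{Step 3: The equation.} Let $\chi^j$ be the kinetic function of $u^j$, and let $\rho^j$ be given by \eqref{transported} with $v^j$ in place of $v$. Then $\int_\R\chi^j\rho^j\dd\xi=\int_0^{v^j_{s,r}u^j}\rho_0(x,\eta)\dd\eta$, so \eqref{approx} gives
\[
\begin{aligned}
\frac{\mathrm d}{\mathrm dr}\int_U\int_\R\chi^j\rho^j&=\int_U\rho^j(x,u^j)\Delta\Phi_j(u^j)\\
&=-\int_Ua_j(u^j)\nabla u^j\cdot(\nabla\rho^j)(x,u^j)-\int_U(\partial_\xi\rho^j)(x,u^j)\abs{\nabla\Psi_j(u^j)}^2.
\end{aligned}
\]
The divergence of the compactly supported field $\int_0^{u^j}a_j\nabla\rho^j\dd\xi$ has integral zero. Using this to rewrite the first term on the right, we obtain
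\[
\int_U\int_\R\chi^j\rho^j\bigg|_{r=s}^t=\int_s^t\int_U\int_\R a_j\chi^j\Delta\rho^j-\int_s^t\int_U\int_\R\partial_\xi\rho^j\dd q^j.
\]
Let $s<t$ lie outside $\mathcal N$. The functions $\rho^j$, $\Delta\rho^j$, and $\partial_\xi\rho^j$ have a common compact support and converge uniformly to $\rho_{s,r}$, $\Delta\rho_{s,r}$, and $\partial_\xi\rho_{s,r}$. We have $\abs{\chi^j}\le1$, $\chi^j\to\chi$ almost everywhere, and $a_j-a\to0$ in $L^1(\R)$. At the times $s$ and $t$, the functions $\chi^j$ converge in $L^1(U\times\R)$ and $\mu$ has no mass. Each term therefore converges, and the limit is \eqref{kinetic}. The statement on nonnegativity is part of Corollary~\ref{cor_unique}.
\end{proof}

We turn to the random dynamical system. Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^n$ with $\omega_0=0$, with the topology of locally uniform convergence and the shifts $\Theta_s\omega:=\omega_{s+\cdot}-\omega_s$. These shifts preserve the law of a two-sided fractional Brownian motion, since its increments are stationary. Let $\mathcal S(t,\omega)u_0$ be the value at time $t$ of the weakly continuous solution with datum $u_0$ and signal $z=\omega|_{[0,\infty)}$.

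\begin{thm}\label{thm_rds}
The map $\mathcal S:[0,\infty)\times\Omega\times L^2(U)\to L^2(U)$ is a random dynamical system. That is, it is Borel measurable, $\mathcal S(0,\omega)$ is the identity, and
\[
\mathcal S(t+s,\omega)=\mathcal S(t,\Theta_s\omega)\circ\mathcal S(s,\omega)\qquad\textrm{for all}\;\;s,t\ge0\;\;\textrm{and}\;\;\omega\in\Omega.
\]
Each $\mathcal S(t,\omega)$ is continuous on $L^2(U)$, preserves order, and maps $L^2_+(U)$ into itself.
\end{thm}

\begin{proof}
If $u$ is a weak solution for $\omega$, then $u(s+\cdot)$ is a weak solution for $\Theta_s\omega$ by \eqref{weak}. The cocycle identity and the order properties thus follow from Theorem~\ref{thm_unique}.

Suppose that $y_i\to y$ in $L^2(U)$, and abbreviate $\mathcal S=\mathcal S(t,\omega)$. By Theorem~\ref{thm_unique}, every subsequence has a further subsequence along which $\mathcal Sy_i\to\mathcal Sy$ almost everywhere and $\abs{y_i}\le b$ for some $b\in L^2(U)$. Since $\mathcal S(-b)\le\mathcal Sy_i\le\mathcal Sb$, dominated convergence proves continuity in $L^2(U)$.

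Given this continuity, it suffices to prove measurability in $(t,\omega)$ for fixed $u_0$. Let $u^j,\tilde u^j$ be the classical solutions with datum $u^j_0$ for two paths $\omega,\tilde\omega$. Multiply the difference of their equations by $\tanh\big(N(\Phi_j(u^j)-\Phi_j(\tilde u^j))\big)$ and integrate. The diffusion term is nonpositive, and letting $N\to\infty$ gives
\[
\norm{u^j(t)-\tilde u^j(t)}_{L^1(U)}\le\int_0^t\norm{c^ju^j-\tilde c^j\tilde u^j}_{L^1(U)}.
\]
For fixed $j$ the map $\omega\mapsto c^j\in C(\overline{Q_T})$ is continuous, and by Gr\"onwall's lemma so is $\omega\mapsto u^j\in L^1(Q_T)$. By uniqueness, the whole sequence $u^j$ converges to $u$ in $L^1(Q_T)$, so $\omega\mapsto u\in L^1(Q_T)$ is measurable. For $\psi\in C^\infty_c(U)$, weak continuity now shows that
\[
\int_Uu(t)\psi=\lim_{N\to\infty}N\int_t^{t+1/N}\int_Uu\psi
\]
is measurable in $(t,\omega)$. Since $L^2(U)$ is separable, so is $u(t)$.
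\end{proof}

\appendix

\section{Interior differentiability}

This appendix supplies the integrability of $\nabla u^{[m]}$ required in Proposition~\ref{prop_weak}. It uses only Definition~\ref{def_kinetic} and \eqref{product}, and it is the only place where the cases $m\ge1$ and $m<1$ are distinguished.

\begin{lem}\label{lem_gradient}
If $u$ is a pathwise kinetic solution, then $\nabla u^{[m]}\in L^1(V\times(0,T))$ for all $V\Subset U$ and $T>0$.
\end{lem}

\begin{proof}
Put $y:=u^{[\frac{m+1}2]}$ and $\alpha:=\frac{2m}{m+1}$, so that $u^{[m]}=y^{[\alpha]}$. It is enough to show that
\[
Y:=\alpha\one_{\{u\ne0\}}\abs u^{\frac{m-1}2}\nabla y
\]
is integrable on $V\times(0,T)$. Indeed, let $H_N(0)=0$ and $H_N'(\sigma)=\min(N,\alpha\abs\sigma^{\alpha-1})$. Then $H_N(y)\to u^{[m]}$ in $L^1(Q_T)$. Since $\nabla y=0$ almost everywhere on $\{u=0\}$, the gradients $H_N'(y)\nabla y$ are dominated by $\abs Y$ and converge to $Y$, which is therefore $\nabla u^{[m]}$.

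If $m\ge1$, then $\abs u^{m-1}\le1+\abs u^{m+1}$ is integrable, and so is $Y$ by the Cauchy--Schwarz inequality.

If $m<1$, we may increase $T$ so that $T\notin\mathcal N$ and $u(T)\in L^2(U)$. Choose a nonnegative $\psi\in C^\infty_c(U)$ equal to one on $V$. For $\delta\in(0,1)$ let
\[
b_\delta(\eta):=\eta(\eta^2+\delta^2)^{\frac{m-1}2},\qquad\textrm{so that}\qquad b_\delta'(\eta)=(m\eta^2+\delta^2)(\eta^2+\delta^2)^{\frac{m-3}2}>0.
\]
Uniformly in $\delta$ we have $\abs{b_\delta}+\abs{\eta b_\delta'}+\abs{\eta^2b_\delta''}\le C\abs\eta^m$. For $S:=\kappa b_\delta$, the functions $S$, $\eta S'$, and $\eta^2S''$ are thus uniformly bounded. Apply \eqref{kinetic} on $[0,T]$ with $\rho_0=\psi S$. By \eqref{product}, the left side and the first term on the right are bounded uniformly in $\delta$, and hence so is the last term. Since $S'\ge\kappa b_\delta'-C$, and since $p$ and $q$ are finite and nonnegative, we obtain, with $v=v_{0,r}$,
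\[
\sup_{\delta\in(0,1)}\int_{Q_T}\psi v^2\kappa(vu)\,b_\delta'(vu)\abs{\nabla y}^2<\infty.
\]
For $\eta\ne0$ we have $b_\delta'(\eta)\to m\abs\eta^{m-1}$ as $\delta\to0$. As $v$ is bounded above and away from zero, Fatou's lemma shows that $\psi\abs Y^2$ is integrable on $\{\abs{vu}\le1\}$. On the complement $\abs Y\le C\abs{\nabla y}$. Hence $Y\in L^2(V\times(0,T))$.
\end{proof}

\end{document}
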